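# Hidden hopping zeros and stable critical phases in 1D non-solvable quasiperiodic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical phase of the solvable quasiperiodic chain of PRL 131, 186303 does not depend on its solvability. Take a Diophantine frequency and add any weak, exponentially decaying perturbation that preserves parity and time reversal. Outside resonance windows, whose weight is small for most couplings, the spectrum in the critical region remains purely singular continuous, with zero Lyapunov exponent. The mechanism is an exact quasilocal transformation to a nearest-neighbor chain whose hopping has real zeros. Consequently, chains with uniform finite-range hopping and finitely many potential harmonics have critical states for a positive-measure set of couplings. Two examples show that neither the parity assumption nor the windows can be removed.

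---

A quasiperiodic chain can have states that are neither extended nor localized. In the Aubry-André model they occur at a single coupling [1], and for uniform nearest-neighbor hopping with a typical analytic potential there are no critical energies at all [2]. Whole critical phases are nevertheless known in the extended Harper model [3,4], for unbounded potentials [5], and in mosaic, spinful and related chains [6–8]. Their existence is traced to incommensurate zeros of the hopping or to divergences of the potential [7,9]. In Harper-type models such zeros may become visible only after an exact transformation [10].

Gonçalves, Amorim, Castro and Ribeiro found a critical phase in a model with uniform hopping and a bounded potential [11], using a renormalization group for commensurate approximants [12]. Their solution requires infinitely many hoppings and harmonics, with amplitudes in exact geometric progression.

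How much of this survives without fine tuning? Ref. [12] argued, from approximants and numerics on a perturbed unbounded potential, that critical phases are robust. Ref. [13] observed robustness in a mosaic chain and attributed it to zeros dressed by longer-range hopping. Ref. [14] gave a solvable model whose critical phase needs no phase matching. These works treat particular models by comparing leading harmonics of approximants. To our knowledge, no critical phase has been proved to withstand general perturbations of both hopping and potential.

Here we give such a proof. Theorem 1 constructs the dressed zeros exactly, throughout an infinite-dimensional neighborhood of the model of Ref. [11]. Theorem 2 deduces the spectral type, and covers finite truncations of the model. Theorem 3 shows the limits of this robustness. All proofs are in the Supplemental Material (SM).

***Model and methods.—*** Let $U=e^{iK}$ be the shift, $(Uu)_n=u_{n+1}$, and let $W=e^{iX}$ multiply $u_n$ by $e^{ix_n}$, where $x_n=n\omega+\phi$. Then $UW=e^{i\omega}WU$. We assume that $\omega$ is Diophantine, meaning $\mathrm{dist}(n\omega,2\pi\mathbb Z)\ge D^{-1}|n|^{-D}$ for some $D$ and all $n\neq0$. This includes the golden mean. We study

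$$H=t[\chi_p(K)-1]+V[\chi_q(X)-1]+R,\qquad \chi_p(k)=\sum_l e^{-p|l|}e^{ilk}=\frac{\sinh p}{\cosh p-\cos k}.\tag{1}$$

For $R=0$ this is the model of Ref. [11], with its flux gauged away. Put $\eta=E+t+V$, $\mu=(t,V,\eta)$ and

$$a=\frac{V\sinh q}{\eta}-\cosh q,\qquad b=\frac{t\sinh p}{\eta}-\cosh p.\tag{2}$$

The critical region of Ref. [11] is $\mathcal C=\{\mu:|a|<1,\ |b|<1\}$. There $t,V,\eta$ have a common sign, which we take positive. We fix any compact $\Omega\subset\mathcal C$.

For any fixed $0<\rho<\min(p,q)$, the perturbation and its norm are

$$R=\sum_{n,m}R_{nm}U^nW^m,\qquad \|R\|_\rho=\sum_{n,m}|R_{nm}|e^{\rho(|n|+|m|)}.\tag{3}$$

We call $R$ *even* if $R=R^\dagger$ and $R_{n,-m}=R_{-n,m}=\overline{R_{nm}}$. These conditions express time reversal and parity. They allow every real combination $\sum_l(\delta t_l\cos lK+\delta V_l\cos lX)$, as well as symmetric modulated hoppings. We let $R$ depend on $(t,V)$, over a rectangle covering $\Omega$. Its size $\varepsilon$ is its supremum plus its Lipschitz constant, in the norm (3).

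The Aubry dual $\hat H$ is obtained from $U\to W$, $W\to U^{-1}$. It has the same spectrum and the same form as $H$, with $(t,p)\leftrightarrow(V,q)$ and an even perturbation of the same size.

We count states with the density of states, writing $\eta_\nu(t,V)$ for the smallest $\eta$ at which the filling reaches $\nu\in(0,1)$.

***Hidden zeros.—*** For $R=0$ and $Y=1-e^{-p}U$, the operator $Y^\dagger(H-E)Y$ is tridiagonal. Its hopping is $-e^{-p}[V\chi_q(x_n)-\eta]$, which has real zeros when $|a|<1$. A perturbation of the hopping spoils this identity, but it can be restored.

**Theorem 1.** *There are $C,\vartheta>0$, depending only on $p,q,\rho,\omega,\Omega$, with the following property. For every even $R$ with $\varepsilon\le1/C$ there is a compact set $\mathcal G\subset\Omega$ of spectral points such that:*

*(a) For $\mu\in\mathcal G$ there is a real operator $Z$ of the form (3), with $\|Z^{\pm1}\|_{\rho/4}\le C$, for which*

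$$Z^\dagger(H-E)Z=\mathcal J=c(X)U+U^{-1}c(X)+d(X),\qquad c(x)=e(x)\,[V_*\chi_q(x)-\eta].\tag{4}$$

*Here $d$ and $e$ are real analytic, $e$ has no zeros, and $|V_*-V|\le C\varepsilon^{1/2}$. Thus $c$ has two simple real zeros. The corresponding statement holds for $\hat H$.*

*(b) For every filling $\nu$,*

$$\mathrm{area}\{(t,V):\ (t,V,\eta_\nu(t,V))\in\Omega\setminus\mathcal G\}\le C\varepsilon^\vartheta.\tag{5}$$

Integrate (5) over $\nu$ and apply Markov's inequality. Outside a set of couplings of area $C\varepsilon^{\vartheta/2}$, the excluded energies then carry at most a fraction $\varepsilon^{\vartheta/2}$ of all states.

The proof first applies an imaginary vector potential, which favors one direction of hopping. In that setting a Newton iteration removes $R$ at the cost of renormalizing $V$. Time reversal keeps the zeros real, and its product with parity does the same for the dual chain. A Wiener-Hopf factorization then combines the two directions into $Z$. We exclude parameters for which the distance between the two zeros is too close to a multiple of $\omega$.

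***Phase diagram.—*** The zeros of $H$ exclude extended states, and those of $\hat H$ exclude localized ones.

**Theorem 2.** *Fix $(t,V)$ and consider the energies with $\mu\in\mathcal G$. On this set $H$ has no absolutely continuous spectrum for any $\phi$, and no eigenvalues if $2\phi\notin\omega\mathbb Z+2\pi\mathbb Z$. The spectrum there is therefore purely singular continuous for all but countably many $\phi$. The Lyapunov exponent of $\mathcal Ju=0$ vanishes at every point of $\mathcal G$.*

*For $R=0$ these conclusions hold on the whole spectrum in $\mathcal C$, for every irrational $\omega/2\pi$.*

The last sentence makes the critical phase of Ref. [11] rigorous. The rest of the theorem reaches finite-range models such as

$$H_M=2\sum_{l=1}^M\left(t_l\cos lK+V_l\cos lX\right).\tag{6}$$

**Corollary.** *Let $p=q<\ln3$ and $0<F<1-2\tanh(p/2)$. Take $t_l=te^{-pl}$ and $V_l=Ve^{-pl}$, with $(t,V)$ in a small fixed square around $(1,1)$. For large $M$, outside a set of $(t,V)$ whose area is exponentially small in $M$, at least a fraction $F$ of the states of $H_M$ are critical in the sense of Theorem 2. The same conclusion holds on a set of positive Lebesgue measure in the space of all $2M$ couplings.*

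*Proof.* For $R=0$ and $t=V=1$, the critical interval is $\tanh(p/2)<\eta<\coth(p/2)$. The density of states is supported on $\eta\ge2\tanh(p/2)$ and has mean $2$. By Markov's inequality the critical interval has weight at least $1-2\tanh(p/2)$.

Hence a compact subinterval has weight above $F$. Since $\eta_\nu$ moves by at most the norm of a perturbation, a slightly larger subinterval keeps this weight for nearby models.

Truncation is an even perturbation with $\varepsilon=O(e^{-(p-\rho)M})$, so Theorems 1 and 2 apply. They still apply after any sufficiently small change of $t_l,V_l$ with $l\ge2$. Fubini's theorem gives the last claim. ∎

The hoppings in (6) are constant along the chain, and the potential is a trigonometric polynomial. Yet $F$ can be arbitrarily close to $1$ if $p$ is small.

Finally, we examine the two restrictions. If $R$ is a potential, the eigenvalue equation is still equivalent to a three-term recurrence, whose Lyapunov exponent we call $\ell$.

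**Theorem 3.** *(a) For the odd potential $R=2\delta\sum_{l\ge1}e^{-ql}\sin lX$, at every point of $\mathcal C$,*

$$\sinh\ell\ge\frac{t|\delta|\sinh p}{\eta^2+\delta^2}.\tag{7}$$

*(b) For the even potential $R=-\delta\cos X$ with small $\delta>0$, put $\Gamma=2t\eta^{-2}\sinh p\,\sqrt{V\delta\sinh q}$. For $\mu\in\Omega$ and either sign,*

$$|b\pm\cos(\omega/2)|\le\Gamma/4\quad\Longrightarrow\quad\ell\ge\frac{\Gamma}{3|\sin(\omega/2)|}.\tag{8}$$

Thus an arbitrarily weak breaking of parity can give the entire critical phase a finite localization length. Even a symmetric perturbation can open windows inside it, with localization length $O(\delta^{-1/2})$. Section S5 gives an example in which such a window meets the spectrum.

***Discussion.—*** The critical phase of Ref. [11] extends far beyond the solvable family. This matters for optical lattices, where only finitely many harmonics can be applied and hoppings are never exactly geometric. Small amplitude errors preserve most critical states for most couplings. Errors in the relative phases of the harmonics break parity and can remove all of them.

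Equation (8) also refines the picture of Ref. [12], in which perturbations that preserve the periodicity deform the phase diagram smoothly. They can, in addition, open narrow windows far from the original phase boundaries.

Our threshold on $\varepsilon$ comes partly from compactness, so we do not obtain an explicit $M$. We do not compute multifractal exponents or treat the perturbed extended and localized phases. The spectral type in the higher-order windows remains open.

---

# Supplemental Material

Throughout, $g=\rho/4$ and $\beta=g/10$. Constants $C$ depend only on $p,q,\rho,\omega,\Omega$. We write

$$h=H-E=h_0+R,\qquad h_0=t\chi_p(K)+V\chi_q(X)-\eta.$$

Fix a compact neighborhood of $\Omega$ in $\mathcal C$, and let $\Sigma$ be its compact subset on which $h_0$ is not invertible.

## S1. Growth of solutions in the solvable model

Let $\mathcal L(y)$ be the top Lyapunov exponent of an analytic $2\times2$ cocycle at height $\mathrm{Im}\,x=y$, with $\omega/2\pi$ irrational. We use four published facts.

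- **(F1)** $\mathcal L$ is convex. If it is affine near $0$ and the two exponents at $y=0$ differ, the cocycle has a dominated splitting [15, Thm. 1.2].
- **(F2)** For an $SL(2,\mathbb C)$ cocycle the one-sided slopes of $\mathcal L$ are integers [2].
- **(F3)** A Jacobi cocycle is dominated exactly when the energy lies outside the spectrum, even if the hopping has zeros [16].
- **(F4)** Products of length $j$ at height $y$ have norm at most $e^{(\mathcal L(y)+o(1))j}$, uniformly in $\mathrm{Re}\,x$ [17].

**Lemma 1.** *Let $\mathcal J=c(X)U+U^{-1}c(X)+d(X)$, with $c,d$ real analytic on $|\mathrm{Im}\,x|<y_0$. Suppose $c$ has exactly two zeros per period there, both real and simple, and $0\in\mathrm{spec}\,\mathcal J$. Then the Lyapunov exponent $\ell(y)$ of $\mathcal Ju=0$ is even, and is nonnegative and nondecreasing on $[0,y_0)$.*

*Proof.* The transfer matrix is $\mathsf A/c$, where

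$$\mathsf A(x)=\begin{pmatrix}-d(x)&-c(x-\omega)\\c(x)&0\end{pmatrix}.$$

By Jensen's formula, the mean of $\ln|c|$ at height $y$ is $I_0+|y|$ for a constant $I_0$. Hence $\ell=\mathcal L-I_0-|y|$, where $\mathcal L$ is the exponent of $\mathsf A$. The two exponents of $\mathsf A$ differ by $2\ell$, so $\ell\ge0$.

For $y>0$ the determinant $c(x-\omega)/c(x)$ has zero winding and zero mean log-modulus. Dividing by its square root and using (F2) shows that $\ell$ has integer slopes. Since $\mathcal L$ is even and convex, $\ell'(0^+)\ge-1$.

If $\ell'(0^+)=-1$, then $\ell(0)>0$ and $\mathcal L$ is constant near $0$. By (F1) and (F3) this contradicts $0\in\mathrm{spec}\,\mathcal J$. So $\ell'(0^+)\ge0$, and convexity finishes the proof. ∎

Define

$$C_p(k)=\cosh p-\cos k,\quad S(k)=\cos k+b,\quad T(x)=\cos x+a,\quad\lambda=(\cosh p+b)(\cosh q+a).$$

Multiplying out gives

$$C_p(K)\,h_0\,C_q(X)=-\eta\,[S(K)T(X)-\lambda].\tag{S1}$$

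Put $v_0=V\chi_q-\eta=\eta T/C_q$. Since $Y^\dagger Y=2e^{-p}C_p(K)$, we also have

$$\mathcal J_0:=Y^\dagger h_0Y=t(1-e^{-2p})+Y^\dagger v_0(X)Y.\tag{S2}$$

If $STf=\lambda f$, then $\xi=Tf$ obeys

$$\xi_{n+1}+\xi_{n-1}=2\left[\frac{\lambda}{T(x_n)}-b\right]\xi_n.\tag{S3}$$

Its transfer matrix is $\mathsf B/2T$, with the trigonometric polynomial

$$\mathsf B=\begin{pmatrix}4(\lambda-bT)&-2T\\2T&0\end{pmatrix}.$$

**Lemma 2.** *There is $y_1>0$ such that, for $\mu$ in a fixed complex neighborhood of $\Sigma$, the following products of length $j$ have norm at most $Ce^{\beta j}$:*

- *those of $\mathsf B$ and of $2T$, for $|\mathrm{Im}\,x|\le y_1$;*
- *those of $\mathsf B/2T$, and their inverses, for $g/4\le|\mathrm{Im}\,x|\le2g$.*

*The same holds for the dual model, where $a\leftrightarrow b$.*

*Proof.* Let $\mu\in\Sigma$. At heights $0<y<q$, solutions of $\mathcal J_0\tilde u=0$ and of (S3) correspond through $\xi=v_0Y\tilde u$ and $\tilde u=-Y^\dagger\xi/[t(1-e^{-2p})]$. Their exponents therefore agree.

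By Lemma 1 and convexity, the exponent of (S3) is nondecreasing on $(0,\infty)$. As $y\to\infty$ its transfer matrix tends to a constant elliptic matrix, of trace $-2b$. The exponent thus vanishes for all $y\ne0$.

The mean of $\ln|2T|$ is $|y|$. So $\mathsf B$ has exponent $|y|$, including at $y=0$ by continuity.

By (F4), each listed product is strictly smaller than $e^{\beta j_0}$ at some length $j_0$, for a given $\mu\in\Sigma$ and a given height (height $0$ in the first item). This inequality survives small complex changes of $\mu$ and small changes of height. Submultiplicativity and compactness give the uniform bounds.

The dual model has the same spectrum, so the argument applies to it too. ∎

**Lemma 3.** *Let $d_l=|e^{i(x+l\omega)}-1|$ with $x$ real. For each $\beta'>0$,*

$$\prod_{l=1}^jd_l\ge C_{\beta'}^{-1}e^{-\beta'j}\min_{1\le l\le j}d_l.$$

*Proof.* Two indices with $d_l<s$ differ by at least $C^{-1}s^{-1/D}$. Apart from the smallest, at most $Cjs^{1/D}$ of the $d_l$ are therefore below $s$. Integration in $ds/s$ bounds the sum of $\ln^+(s_0/d_l)$ over these indices by $Cjs_0^{1/D}$. Choose $s_0$ so that this is at most $\beta'j/2$.

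The function $\ln\max(|e^{ix}-1|,s_0)$ is continuous with nonnegative mean. Uniform equidistribution gives $\sum_l\ln\max(d_l,s_0)\ge-\beta'j/2-C$. Subtracting the terms $\ln^+(s_0/d_l)$ proves the claim. ∎

## S2. Solution of the linearized equation

For $g/4\le\sigma\le g/2$, let $\mathfrak B_\sigma$ be the Banach algebra of series $r=\sum r_{nm}U^nW^m$ with norm

$$\sum_{n,m}|r_{nm}|\,e^{gn+\sigma|n|+(2g+\sigma)|m|}.\tag{S4}$$

The factor $e^{gn}$ is the imaginary vector potential. This norm is bounded by $\|\cdot\|_\rho$. The elements $C_p(K)$, $C_q(X)$, $Y$ and $Y^\dagger$ are invertible in $\mathfrak B_\sigma$. So is $S(K)$, with inverse a series in $U^{-1}$.

For parameter-dependent elements, $|r|_\sigma$ denotes the supremum plus the Lipschitz constant in the norm (S4). It is submultiplicative. We use the same notation for scalars and for functions of $k$.

Two commuting isometric involutions fix $U$ and invert $W$. The first, $r\mapsto\bar r$, is antilinear and preserves products; it conjugates matrix elements. The second, $r\mapsto r^\sharp$, is linear and reverses products. Both fix $h_0$ and every even $R$.

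Write $a=-\cos x_0$ with $0<x_0<\pi$. For $0<\gamma<1$, call a parameter *$\gamma$-nonresonant* if

$$\mathrm{dist}(2x_0-n\omega,2\pi\mathbb Z)\ge\gamma(1+|n|)^{-2}\quad\text{for all }n\in\mathbb Z.\tag{S5}$$

**Lemma 4.** *Let the parameter of $h_0$ be real, $\gamma$-nonresonant and in a small fixed neighborhood of $\Sigma$. Let $r=\bar r=r^\sharp\in\mathfrak B_\sigma$. Then there are $G=\bar G$ and a real number $\delta V$ with*

$$r=G^\sharp h_0+h_0G+\delta V\,\chi_q(X).\tag{S6}$$

*Suppose the parameter of $h_0$ is a function of $\mu$ with Lipschitz constant at most $2$. Then, for a fixed $\kappa$ and $g/4\le\sigma'<\sigma$,*

$$|G|_{\sigma'}+|\delta V|_{\sigma'}\le C[\gamma(\sigma-\sigma')]^{-\kappa}|r|_\sigma.\tag{S7}$$

*Proof.* By (S1),

$$h_0=N(K)\,L\,C_q^{-1}(X),\qquad L=W+W^{-1}+2a-w(K),\qquad w=\frac{2\lambda}S,\quad N=-\frac{\eta S}{2C_p}.$$

Let the algebra act on functions of $k$ in two ways:

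$$\pi_\pm(U)f=e^{ik}f,\qquad\pi_\pm(W)f=e^{\pm ix_0}f(k-\omega).$$

The coefficient of $e^{-ijk}$ is then the amplitude on site $j$ of the chain with $\phi=\pm x_0$. Write $\langle f\rangle$ for the constant Fourier coefficient. Checking on $U$ and $W$ shows that

$$\langle f\cdot\pi_+(r)f'\rangle=\langle f'\cdot\pi_-(r^\sharp)f\rangle.\tag{S8}$$

*Step 1: half-line solutions.* Because $T(\pm x_0)=0$, the equation $\pi_\pm(L)f_\pm=0$ has a solution

$$f_\pm=1+\sum_{j\ge1}f_{\pm,j}e^{-ijk}$$

with real coefficients. It is obtained from (S3) with $\xi_0=0$ and $\xi_1=2\lambda$. Thus $f_{\pm,j}$ is $4\lambda$ times an entry of a product of $j-1$ matrices $\mathsf B$, divided by

$$\Pi_j=\prod_{l=1}^j2T(\pm x_0+l\omega).$$

Each factor has modulus $|e^{il\omega}-1|\,|e^{i(\pm2x_0+l\omega)}-1|$. Lemma 3 and (S5) give $|\Pi_j|\ge C^{-1}\gamma e^{-\beta j}$.

By Lemma 2 and Cauchy's estimate, the numerator and $\Pi_j$ are at most $Ce^{\beta j}$, as are their Lipschitz constants. So $f_{\pm,j}$ and its Lipschitz constant are at most $C\gamma^{-2}e^{4\beta j}$. Since $4\beta<g-\sigma$, we get $|f_\pm|_\sigma\le C\gamma^{-2}$.

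The Wronskian

$$\Delta=e^{-ix_0}f_+(k)f_-(k-\omega)-e^{ix_0}f_-(k)f_+(k-\omega)\tag{S9}$$

is invariant under $k\to k+\omega$. It therefore equals its constant term, $-2i\sin x_0$, which is bounded away from zero.

*Step 2: the counterterm.* Put $u_\pm=\pi_\pm(C_q)f_\pm$, so that $\pi_\pm(h_0)u_\pm=0$. Using $C_q=\cosh q+a-T$ and $\pi_\pm(T)f_\pm=\lambda f_\pm/S$, we find

$$u_\pm=\tfrac12V\sinh q\;N^{-1}f_\pm.\tag{S10}$$

Define the real number

$$\delta V=\frac{\langle u_-\cdot\pi_+(r)u_+\rangle}{\langle u_-\cdot\pi_+(\chi_q)u_+\rangle}.$$

The denominator is $\sinh q\,\langle u_-f_+\rangle=\sinh q\,(\cosh q+a)>0$, since both series are one-sided.

Set $r'=N^{-1}(r-\delta V\chi_q)C_q$ and $\psi_\pm=\pi_\pm(r')f_\pm$. Equation (S10) gives $\langle f_-\psi_+\rangle=0$. Equation (S8) and $r=r^\sharp$ then give $\langle f_+\psi_-\rangle=0$. One real counterterm thus removes both obstructions.

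*Step 3: variation of constants.* Solve, in Fourier series,

$$A(k)-A(k+\omega)=-\frac{f_-\psi_+}\Delta,\qquad B(k)-e^{-2ix_0}B(k+\omega)=\frac{f_+\psi_+}\Delta.\tag{S11}$$

The first equation is solvable by Step 2 and the Diophantine condition, and we take $\langle A\rangle=0$. The second is solvable by (S5). Substitution, using (S9), shows that $\varphi_+=Af_++Bf_-$ satisfies $\pi_+(L)\varphi_+=\psi_+$. Exchanging the signs gives $\varphi_-$.

Choose $y=y^{(0)}(K)+y^{(1)}(K)W$ with $\pi_\pm(y)f_\pm=\varphi_\pm$. This is a $2\times2$ linear system with determinant $\Delta$. Then

$$\pi_\pm(r'-Ly)f_\pm=0.\tag{S12}$$

*Step 4: division by $L$.* The powers of $W$ obey

$$W^{m+1}+W^{m-1}+[2a-w(K-m\omega)]W^m=W^mL.$$

Solving this inhomogeneous recurrence from $m=0,1$ gives

$$W^m=\sum_jz_{mj}(K)W^jL+z_m^{(0)}(K)+z_m^{(1)}(K)W,$$

with $j$ between $0$ and $m$. Up to sign, the coefficients are entries of products of the dual transfer matrices.

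By Lemma 2 and Cauchy's estimate, $|z_{mj}|_\sigma\le Ce^{\beta|m-j|}$ and $|z_m^{(0,1)}|_\sigma\le Ce^{\beta|m|}$. Since $\beta<2g$, this division is a bounded operation on every $\mathfrak B_\sigma$. Hence

$$r'-Ly=zL+z^{(0)}(K)+z^{(1)}(K)W.$$

By (S12) the remainder annihilates $f_+$ and $f_-$. It vanishes because $\Delta\ne0$.

*Step 5: symmetrization and bounds.* We have shown that $r-\delta V\chi_q=z'h_0+h_0y'$, with $z'=NzN^{-1}$ and $y'=C_qyC_q^{-1}$. Averaging this identity over the two involutions gives (S6), with $G=(G_0+\bar G_0)/2$ and $G_0=(y'+z'^\sharp)/2$.

Only two operations reduce $\sigma$. The factors $e^{\pm imx_0}$ in $\pi_\pm$ have Lipschitz constant $O(|m|)$. The inverse divisors in (S11), and their Lipschitz constants, are bounded by $C\gamma^{-2}$ times a power of $1+|n|$. Each costs a fixed power of $(\sigma-\sigma')^{-1}$. With $|f_\pm|_\sigma\le C\gamma^{-2}$, this proves (S7). ∎

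## S3. Derivation of the hidden zeros

**Iteration.** We use a Newton scheme of Kolmogorov-Arnold-Moser type [18]. Put

$$\gamma=\varepsilon^{1/(4\kappa)},\qquad\gamma_j=2^{-j}\gamma,\qquad\sigma_j=\tfrac g4(1+2^{-j}).$$

Let $\Lambda_0$ be the compact set of $\mu\in\Omega$ at which $h$ is not invertible. It lies within $\varepsilon$ of $\Sigma$. Start from $V_0=V$ and $r_0=R$.

At step $j$, let $h^{(j)}=h_0(t,V_j,\eta)$. Let $\Lambda_{j+1}\subset\Lambda_j$ be the compact set where $(t,V_j(\mu),\eta)$ is $\gamma_j$-nonresonant. There Lemma 4, applied to $h^{(j)}$ and $r_j$, gives $G_j$ and $\delta V_j$. With $V_{j+1}=V_j+\delta V_j$,

$$(1-G_j^\sharp)(h^{(j)}+r_j)(1-G_j)=h^{(j+1)}+r_{j+1},$$

$$r_{j+1}=G_j^\sharp(h^{(j)}+r_j)G_j-G_j^\sharp r_j-r_jG_j.$$

The new error has both symmetries. Its size $\varepsilon_j=|r_j|_{\sigma_j}$ obeys $\varepsilon_{j+1}\le C(4^j/\gamma)^{2\kappa}\varepsilon_j^2$. So $\tilde\varepsilon_j=C(4^{j+1}/\gamma)^{2\kappa}\varepsilon_j$ satisfies $\tilde\varepsilon_{j+1}\le\tilde\varepsilon_j^2$, with $\tilde\varepsilon_0=O(\varepsilon^{1/2})$.

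The sizes of all the $G_j$ and $\delta V_j$ therefore sum to $O(\varepsilon^{1/2})$. This also preserves the hypotheses of Lemma 4 at each step. On $\bigcap_j\Lambda_j$, the limits $V_*=\lim V_j$ and $Q=(1-G_0)(1-G_1)\cdots$ satisfy

$$Q^\sharp hQ=h_0(t,V_*,\eta),\qquad Q=\bar Q=1+O(\varepsilon^{1/2})\quad\text{in }\mathfrak B_{g/4}.\tag{S13}$$

We also require $(t,V_*,\eta)$ to be $\gamma$-nonresonant. We repeat the construction for $\hat H$ and let $\mathcal G$ be the intersection of the two resulting sets.

**Excluded parameters.** Fix $\nu$ and $V$. We have $\tanh(p/2)\le\chi_p\le\coth(p/2)$, and $R$ has a small Lipschitz constant. The min-max principle gives, for $t'>t$,

$$C^{-1}(t'-t)\le\eta_\nu(t',V)-\eta_\nu(t,V)\le C(t'-t).$$

Each $\eta_\nu$ is in the spectrum, so the part of the curve $t\mapsto(t,V,\eta_\nu)$ inside $\Omega$ lies in $\Lambda_0$.

Consider $a_j=V_j\sinh q/\eta-\cosh q$. The Lipschitz size of $V_j-V$ is $O(\varepsilon^{1/2})$. At two points of the curve in $\Lambda_j$, the values of $a_j$ therefore differ by at least $C^{-1}|t-t'|$.

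The values of $a_j$ that violate $\gamma_j$-nonresonance have measure $O(\gamma_j)$. Step $j$ thus removes a set of $t$ of measure $O(\gamma_j)$. Likewise, the condition on $V_*$ removes measure $O(\gamma)$. Now sum over $j$ and integrate over $V$. For the dual construction, exchange $t$ and $V$. This proves (5), with $\vartheta=1/(4\kappa)$.

**Factorization.** The element $Q$ need not be a bounded operator on $\ell^2$, so we must still construct $Z$. Let $\mathfrak B_\pm$ and $\mathfrak A$ be the algebras with weights $e^{\pm gn+2g|m|}$ and $e^{g|n|+2g|m|}$, respectively. Let $\mathcal J_*$ be (S2) with $V_*$ in place of $V$. By (S13),

$$Y^\dagger hY=P_1\mathcal J_*Q_1,\qquad P_1=Y^\dagger(Q^\sharp)^{-1}(Y^\dagger)^{-1},\qquad Q_1=Y^{-1}Q^{-1}Y.$$

Here $Q_1\in\mathfrak B_+$ and $P_1^\dagger\in\mathfrak B_-$ are both $1+O(\varepsilon^{1/2})$.

Let $[\cdot]_+$ and $[\cdot]_-$ keep the strictly positive and strictly negative powers of $U$. They map $\mathfrak B_+$ and $\mathfrak B_-$, respectively, into $\mathfrak A$ with norm one. Also $\mathfrak A\subset\mathfrak B_\pm$. By the contraction principle, the equation

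$$Z_1=1+[(1-Q_1)Z_1]_++[(1-P_1^\dagger)Z_1]_-\tag{S14}$$

has a unique solution $Z_1=\bar Z_1=1+O(\varepsilon^{1/2})$ in $\mathfrak A$.

Equation (S14) says that $[Q_1Z_1]_+=0$ and $[P_1^\dagger Z_1]_-=0$. Put $Z=YZ_1$. Then

$$Z^\dagger hZ=(P_1^\dagger Z_1)^\dagger\,\mathcal J_*\,(Q_1Z_1).$$

Both outer factors contain only nonpositive powers of $U$, so the product contains no power above $U^1$. It is real and self-adjoint, and hence tridiagonal.

Let $e_1(X)$ and $e_2(X)$ be the $U^0$ terms of the outer factors. They are $1+O(\varepsilon^{1/2})$ on $|\mathrm{Im}\,x|\le2g$. The coefficient of $U$ is

$$c(x)=-e^{-p}e_1(x)e_2(x+\omega)\,[V_*\chi_q(x)-\eta].$$

This proves Theorem 1. ∎

## S4. Derivation of the spectral type

**No absolutely continuous spectrum.** The zeros of $c$ move with $E$, so the decoupling argument of Ref. [9] does not apply directly. We adapt the averaging idea of Ref. [19] instead.

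Fix $\phi$. For $\alpha=0,1$, let $\varrho^\alpha_{mn}(E)$ be the densities of the absolutely continuous parts of the spectral measures of $H+\alpha|0\rangle\langle0|$. Set $v^\alpha_m=\varrho^\alpha_{m0}$. For almost every $E$,

$$hv^\alpha=-\alpha v_0^\alpha|0\rangle,\qquad(v_m^\alpha)^2\le\varrho_{00}^\alpha\varrho_{mm}^\alpha,\qquad v_0^1=\frac{v_0^0}{|1+\langle0|(H-E-i0)^{-1}|0\rangle|^2}.$$

The first identity holds for the measures, and hence for their densities. The second is positivity, and the third is the rank-one resolvent formula.

Since $\int\varrho^\alpha_{mm}\,dE\le1$, both sequences are polynomially bounded for almost every $E$. Fatou's lemma also gives

$$\liminf_{I\to\infty}\frac1I\sum_{|m|\le I}\left[(v_m^0)^2+(v_m^1)^2\right]<\infty.\tag{S15}$$

Suppose such an energy has $\mu\in\mathcal G$ and $v_0^0>0$. The sequences $\tilde v^\alpha=Z^{-1}v^\alpha$ also satisfy (S15), because $Z^{-1}$ decays exponentially. Their Wronskian

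$$\mathcal W_n=c(x_n)(\tilde v_n^0\tilde v_{n+1}^1-\tilde v_{n+1}^0\tilde v_n^1)$$

obeys $\mathcal W_n-\mathcal W_{n-1}=-v_0^1\langle0|Z|n\rangle\tilde v_n^0$. Summing gives $\mathcal W_{+\infty}-\mathcal W_{-\infty}=-v_0^1v_0^0\ne0$.

So $|\mathcal W_n|$ is bounded below on a half-line. But $1/|c|$ is not integrable, and equidistribution forces the averages of $1/|c(x_n)|$ to diverge. This contradicts (S15).

Hence $\varrho^0_{00}=0$ almost everywhere on the energies in $\mathcal G$. The same argument applies at every site.

**No eigenvalues.** We follow the duality idea of Ref. [4]. Let $hu=0$ with $0\ne u\in\ell^2$ and $\mu\in\mathcal G$. Put

$$\hat u(k)=\sum_nu_ne^{-ink},\qquad\psi_m(k)=e^{-im\phi}\hat u(k+m\omega).$$

For almost every $k$, this is a nonzero, polynomially bounded solution of the dual equation at phase $k$.

Let $\hat Z$ and $\hat c$ be given by Theorem 1 for $\hat H$. Then $\tilde\psi=\hat Z^{-1}\psi$ solves a real Jacobi equation. Its components are in $L^2(dk)$, and $\tilde\psi_m(k+\omega)=e^{i\phi}\tilde\psi_{m+1}(k)$.

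The current $\hat c(k+m\omega)\,\mathrm{Im}(\overline{\tilde\psi_m}\tilde\psi_{m+1})$ is independent of $m$. It is therefore invariant under $k\to k+\omega$, and equals a constant $j$ almost everywhere. Now $|j/\hat c|\le|\tilde\psi_0\tilde\psi_1|$ is integrable, while $1/\hat c$ is not. So $j=0$.

It follows that $\overline{\tilde\psi}=\Phi(k)\tilde\psi$ with $|\Phi|=1$ and $\Phi(k+\omega)=e^{-2i\phi}\Phi(k)$. Any nonzero Fourier coefficient of $\Phi$ forces $2\phi\in\omega\mathbb Z+2\pi\mathbb Z$.

**Zero Lyapunov exponent.** Take $x_0$ and $u_\pm$ from Sec. S2 at the parameter $(t,V_*,\eta)$. By (S13), $\pi_\pm(h)\pi_\pm(Q)u_\pm=0$. The sequences

$$m\mapsto e^{\mp imx_0}[\pi_\pm(Q)u_\pm](k+m\omega)$$

are thus bounded solutions of the dual equation at every phase with $\mathrm{Im}\,k=-g$. They are independent by (S9), (S10) and the invertibility of $Q$.

Exchanging $H$ and $\hat H$ gives two independent bounded solutions of $hu=0$ whenever $\mathrm{Im}\,\phi=-g$. The operators $Z^{\pm1}$ are bounded on $\ell^\infty$ at that height, so $\mathcal J$ has $\ell(g)=\ell(-g)=0$. Lemma 1 gives $0\le\ell(0)\le\ell(g)=0$.

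For $R=0$, take $Z=Y$. The first two arguments use only the irrationality of $\omega/2\pi$, and the proof of Lemma 2 gives $\ell(0)=0$. This proves Theorem 2. ∎

## S5. Details on the two examples

Let $h=t\chi_p(K)+v(X)$. If $hu=0$, then $\xi=vu$ obeys

$$\xi_{n+1}+\xi_{n-1}=2\left[\cosh p+\frac{t\sinh p}{v(x_n)}\right]\xi_n.\tag{S16}$$

Let $\ell(y)$ be its exponent, and put $z=e^{ix}$.

**Odd perturbation.** Here $v=(\eta T+\delta\sin x)/C_q$. The quadratic $P(z)=z(\eta T+\delta\sin x)$ has both roots on the unit circle. The mean of $\ln|P|$ on that circle is therefore $\ln|P(0)|$.

Multiplying the transfer matrix by $P$ gives a matrix polynomial. Herman's subharmonicity argument [20] then bounds $\ell(0)$ from below by the logarithm of the spectral radius of the transfer matrix at $z=0$.

At $z=0$ the half-trace is $\cosh p-t\sinh p/(\eta+i\delta)$. Since $|\mathrm{Im}\cos k|\le\sinh|\mathrm{Im}\,k|$, we obtain (7).

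**Even perturbation.** Now $v=v_0-\delta\cos x$. Put $\zeta=2z\sqrt{V\sinh q/\delta}$. The annulus $e^{-1}\le|\zeta|\le1$ corresponds to heights $y_*\le y\le y_*+1$, with $y_*=O(|\ln\delta|)$. On it,

$$v=-\eta-2Vz\sinh q-\frac\delta{2z}+O(\delta).$$

The coefficient in (S16) is therefore $-2b+\Gamma(\zeta+\zeta^{-1})+O(\delta)$.

Write $-2b=2\cos(\omega/2)+s$ with $|s|\le\Gamma/2$. The other sign in (8) follows from $\omega\to\omega+2\pi$. Variation of constants in the basis $\zeta_n^{\pm1/2}=\zeta^{\pm1/2}e^{\pm in\omega/2}$ gives the one-step matrix

$$1+\frac{s+\Gamma(\zeta_n+\zeta_n^{-1})}{2i\sin(\omega/2)}\begin{pmatrix}1&\zeta_n^{-1}\\-\zeta_n&-1\end{pmatrix}+O(\delta).$$

A conjugation by $1+O(\sqrt\delta)$ removes the harmonics $\zeta^{\pm1}$ and $\zeta^{\pm2}$, up to $O(\delta)$. It leaves

$$1+\frac1{2i\sin(\omega/2)}\begin{pmatrix}s&\Gamma\\-\Gamma&-s\end{pmatrix}+O(\delta).$$

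The constant correction has real eigenvalues of order $\sqrt\delta$, and its eigenvectors are uniformly transverse. An invariant cone around the expanding direction gives

$$\ell(y)=\frac{\sqrt{\Gamma^2-s^2}}{2|\sin(\omega/2)|}+O(\delta),\qquad y_*\le y\le y_*+1.$$

The function $v$ has four zeros in $z$. Two lie on the unit circle, and the others have moduli of order $\delta$ and $1/\delta$. Hence $\ell$ is convex on $[0,y_*+1]$; continuity at $0$ follows by clearing denominators. Therefore

$$\ell(0)\ge\ell(y_*)-y_*[\ell(y_*+1)-\ell(y_*)]\ge\frac{\sqrt3\,\Gamma}{4|\sin(\omega/2)|}-O(\delta|\ln\delta|).$$

This proves (8) and Theorem 3. ∎

These windows lie outside $\mathcal G$. On $\mathcal G$, Theorem 2 gives solutions of $hu=0$ that grow subexponentially in both directions, for almost every $\phi$. A positive exponent in (S16) forbids this.

The windows can also meet the spectrum. Take $p=q=\eta=1$ and $\omega=\pi(\sqrt5-1)$. Fix $t$ by $b=\cos(\omega/2)\approx-0.362$. Then $\mu\in\mathcal C$ for $\tanh\frac12<V<\coth\frac12$.

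At the upper endpoint, the bottom of the spectrum of $H+t+V$ is at least $1+t\tanh\frac12-\delta>1$. At the lower endpoint, a long plane-wave packet with $k=\pi$ bounds it above by $(t+1)\tanh\frac12<0.93$. By continuity it equals $\eta=1$ at some intermediate $V$, which stays away from both endpoints as $\delta\to0$. At that coupling the bottom of the spectrum lies at the center of the window (8).
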